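\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\boldsymbol{\omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title[A sliced Faber--Krahn inequality for the STFT]
{A sliced Faber--Krahn inequality for the Short-time Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

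\begin{abstract}
The Faber--Krahn inequality of Nicola and Tilli bounds, in terms of the measure
of a set $\Omega\subset\bR^{2d}$, the fraction of energy that the Short-time
Fourier transform (STFT) with Gaussian window can place in $\Omega$. We prove a
sharp bound which only involves the measure of the slices of $\Omega$ parallel
to a given subspace $L$, and therefore applies to sets of infinite measure. It
holds for every subspace, in every dimension and in $L^p$ for all $0<p<\infty$,
and for $L=\bR^{2d}$ it is the theorem of Nicola and Tilli. The optimal constant
depends explicitly on the K\"ahler angles of $L$. It is attained if and only if
$L$ is a complex subspace, and we find all the extremals. In the plane, a set
which contains at each time a set of frequencies of measure at most $s$ captures
less than the fraction $\erf(s\sqrt{\pi/2})$ of the energy of any signal.

We also show that the full Steiner symmetrization inequality along $L$ holds if
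and only if $L$ is complex, and we compute the leading correction to the bound
for frequency slices when the measure of $\Omega$ is large but finite.
\end{abstract}
\maketitle

\section{Introduction}

The distribution in time and frequency of the energy of a signal
$f\in L^2(\bR^d)$ is commonly described by the density $|\cV f|^2$, where
\[
\cV f(t,\omega)=\int_{\bR^d}f(\tau)\varphi(\tau-t)e^{-2\pi i\tau\cdot\omega}\,d\tau,
\qquad \varphi(t)=2^{d/4}e^{-\pi|t|^2},
\]
is the Short-time Fourier transform (STFT) with Gaussian window \cite{G}. For
$0<p<\infty$ let $M^p$ be the space of temperate distributions $f$ with
$\cV f\in L^p(\bR^{2d})$, and for a measurable set $\Omega\subset\bR^{2d}$ let
\[
\Phi_{\Omega,p}:=\sup_{f\in M^p\setminus\{0\}}
\frac{\int_\Omega|\cV f|^p}{\int_{\bR^{2d}}|\cV f|^p},
\qquad \Phi_\Omega:=\Phi_{\Omega,2}.
\]
Since $M^2=L^2$ and $\cV$ is an isometry, $\Phi_\Omega$ is the norm of the
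localization operator $\cV^*\one_\Omega\cV$ of Daubechies \cite{D}.

Nicola and Tilli \cite{NT} proved that balls are the only maximizers of
$\Phi_\Omega$ among sets of given finite measure, so that
$\Phi_\Omega\le 1-e^{-|\Omega|}$ when $d=1$. Their theorem has since been made
quantitative \cite{GGRT} and extended to general symbols \cite{NT2}, to other
coherent states \cite{F} and to log-subharmonic functions \cite{KNOT,DS}. Local
maximizers are studied in \cite{R}, and in the plane Abreu \cite{A} has obtained
the corresponding result for sums of eigenvalues from a theorem of De Palma
\cite{DP}.

In these works the size of a set is its total measure. However, the region
occupied by a long signal is often a band around a few curves in the
time-frequency plane. It is small at each instant, but its area is large or
infinite, and $1-e^{-|\Omega|}$ carries little or no information. For such sets
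the theory of sampling measures \cite{OC} gives $\Phi_\Omega<1$, and the large
sieve of Abreu and Speckbacher \cite{AS} gives explicit estimates when $\Omega$
is sparse enough. To our knowledge the optimal bound was not known. In dimension
one it reads as follows, with $\erf r=\pi^{-1/2}\int_{-r}^re^{-y^2}dy$.

\begin{theorem}[Sharp bound for the instantaneous bandwidth]\label{thm:plane}
Let $0<s<\infty$, and let $\Omega\subset\bR^2$ be a measurable set such that
$|\{\omega:(t,\omega)\in\Omega\}|\le s$ for a.e.\ $t$. Then
\[
\int_\Omega|\cV f(t,\omega)|^2\,dtd\omega<\erf\big(s\sqrt{\pi/2}\big)\,\|f\|_{L^2}^2
\qquad\forall f\in L^2(\bR)\setminus\{0\}.
\]
The constant is optimal: it equals $\Phi_\Omega$ for the strip
$\Omega=\bR\times(-s/2,s/2)$.
\end{theorem}

Thus no time-dependent choice of frequencies does better than a fixed band
around a pure tone. Equivalently, a set which captures the fraction $1-\epsilon$
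of the energy of some signal has slices of measure larger than
$\sqrt{2/\pi}\,\erf^{-1}(1-\epsilon)$.

Theorem \ref{thm:plane} and the theorem of Nicola and Tilli are two cases of one
inequality. We identify $\bR^{2d}$ with $\bC^d$ by $z=t-i\omega$, and denote by
$J$ the multiplication by $i$. Let $L\subset\bR^{2d}$ be a real subspace of
dimension $k\ge1$, with orthogonal projection $P_L$, and set
\[
|\Omega|_L:=\esssup_{w\in L^\perp}\cH^k\big(\Omega\cap(w+L)\big).
\]
The singular values of $P_LJ|_L$ are $\cos\theta_1,\dots,\cos\theta_k$, where
$\theta_j\in[0,\pi/2]$ are the \emph{K\"ahler angles} of $L$. They all vanish
exactly when $L$ is complex (that is, $JL=L$), and they all equal $\pi/2$ exactly
when $L$ is isotropic. We define
\[
D(L):=\prod_{j=1}^k(1+\sin\theta_j)^{1/2},\qquad
G_k(r):=\pi^{-k/2}\int_{B_r}e^{-|y|^2}dy=\frac{\gamma(k/2,r^2)}{\Gamma(k/2)}.
\]
Here $B_r$ is the ball of radius $r$ centered at $0$ in $\bR^k$, of measure
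$\vol_kr^k$, and $\gamma$ is the lower incomplete gamma function. Finally, $\cB$
denotes the Bargmann transform.

\begin{theorem}[Sliced Faber--Krahn inequality for the STFT]\label{thm:main}
Let $L\subset\bR^{2d}$ be any subspace of dimension $k\geq1$, and let
$0<p,s<\infty$. For every measurable $\Omega$ with $|\Omega|_L\le s$ and every
$f\in M^p\setminus\{0\}$,
\begin{equation}\label{eq:main}
\frac{\int_\Omega|\cV f|^p}{\int_{\bR^{2d}}|\cV f|^p}\le G_k(r),
\qquad r:=\sqrt{\frac{p\pi}{2}}\,\Big(\frac{D(L)\,s}{\vol_k}\Big)^{1/k}.
\end{equation}
The bound is sharp: there is a cylinder $\Omega$, over an ellipsoid of $L$, with
$|\Omega|_L=s$ and $\Phi_{\Omega,p}=G_k(r)$.

If $L$ is not complex, \eqref{eq:main} is always strict. If $L$ is complex and
we write $z=(y,w)\in L\oplus L^\perp$, equality holds if and only if
\begin{equation}\label{eq:extremals}
\cB f(y,w)=H(w)\,e^{\pi y\cdot\overline{b(w)}},\qquad
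\Omega=\big\{|y-b(w)|<(s/\vol_k)^{1/k}\big\}
\end{equation}
up to a null set, where $H$ is entire and $b:L^\perp\to L$ is the sum of a
constant and a conjugate-linear map.
\end{theorem}

For $L=\bR^{2d}$ we have $|\Omega|_L=|\Omega|$ and $D(L)=1$, and with $p=2$ we
recover \cite[Theorems 1.1 and 4.1]{NT}, including the extremals. For complex
$L$, inequality \eqref{eq:main} follows by applying the known results on each
slice. For all other subspaces the inequality is false on individual slices. For
instance, when $d=1$ and $t$ is fixed, $\cV f(t,\cdot)$ can be concentrated
arbitrarily close to one frequency.

One may ask whether Theorem \ref{thm:plane} reflects a general symmetrization
principle. Let $\Omega^L$ be the Steiner symmetral of $\Omega$, obtained by
replacing each slice $\Omega\cap(w+L)$, $w\in L^\perp$, with the ball of $w+L$
centered at $w$ and of the same (possibly infinite) measure.

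\begin{theorem}[Steiner symmetrization]\label{thm:steiner}
If $L$ is complex, then $\Phi_\Omega\le\Phi_{\Omega^L}$ for every measurable
$\Omega$. If $L$ is not complex, then $\Phi_\Omega>\Phi_{\Omega^L}$ for some
bounded open set $\Omega$.
\end{theorem}

In spite of this, symmetric sets remain optimal, up to the second term of the
expansion, when the frequency slices are bounded and the total measure is large.
Let $\Lambda_d$ be the first Dirichlet eigenvalue of $-\Delta$ on the ball of
measure $1$ in $\bR^d$.

\begin{theorem}[Long sets of finite measure]\label{thm:long}
Let $L=\{0\}\times\bR^d$, $s>0$ and $r=\sqrt{2\pi}(s/\vol_d)^{1/d}$. As
$T\to\infty$,
\[
\sup\big\{\Phi_\Omega:\ |\Omega|_L\le s,\ |\Omega|\le sT\big\}
=G_d(r)-\frac{rG_d'(r)}{2\pi d}\,\frac{\Lambda_d}{T^{2/d}}+o(T^{-2/d}).
\]
The same expansion holds for $\Phi_\Omega$ when $\Omega$ is the product of a ball
of measure $T$ in time and a ball of measure $s$ in frequency.
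\end{theorem}

For $d=1$ the correction is $-\frac{\pi s}{\sqrt2}e^{-\pi s^2/2}T^{-2}$. We do not
determine the optimal sets for a fixed finite $T$.

As in \cite{NT}, we work in the Fock space and use the subharmonicity of the
logarithm of the modulus of an entire function (Section \ref{sec:fock}). The
differential inequality of \cite{NT} is replaced by a monotonicity theorem for
partial rearrangements, proved in Section \ref{sec:mono}. Its starting point is
a mass comparison of the type introduced by Baernstein \cite{B74,B} and by
Alvino, Trombetti, D\'iaz and Lions \cite{ATDL}. We apply it on each cylinder
$\{|y|<r\}$, with the rearranged function itself as boundary datum. Theorem
\ref{thm:main} is proved in Section \ref{sec:multi}, and Theorems
\ref{thm:steiner} and \ref{thm:long} in Section \ref{sec:further}.

\section{From the Fock space to log-subharmonic densities}\label{sec:fock}

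The Bargmann transform $\cB f$ of a temperate distribution is entire on $\bC^d$,
and
\begin{equation}\label{eq:bargmann}
|\cV f(t,\omega)|=|\cB f(z)|\,e^{-\pi|z|^2/2},\qquad z=t-i\omega.
\end{equation}
Moreover $\cB$ is unitary from $L^2(\bR^d)$ onto the Fock space of entire
functions in $L^2(e^{-\pi|z|^2}dz)$; see \cite[Section 3.4]{G}.

Let $m\ge0$ and $k\ge1$. We call a function $u(x,y)$ on $\bR^m\times\bR^k$
\emph{admissible} if it is continuous, nonnegative, integrable, not identically
zero, and
\begin{equation}\label{eq:adm}
\log u(x,y)+|y|^2\quad\text{is subharmonic in }(x,y).
\end{equation}
For example, if $f\in L^2(\bR^d)\setminus\{0\}$ then
\begin{equation}\label{eq:example}
u(x,y)=\big|\cV f\big(x/\sqrt{2\pi},\,y/\sqrt{2\pi}\big)\big|^2
\end{equation}
is admissible with $m=k=d$. Indeed, by \eqref{eq:bargmann}, the function in
\eqref{eq:adm} is the sum of $\log|\cB f|^2$ and the harmonic function
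$(|y|^2-|x|^2)/2$.

It is convenient to let $x$ vary in a compact set. Let
$\bT=\bR^m/R\bZ^m$, with fundamental domain $Q_R=[-R/2,R/2)^m$ (a point of mass
one if $m=0$). A \emph{periodic density} is a continuous, strictly positive,
integrable function $U$ on $\bT\times\bR^k$ which satisfies \eqref{eq:adm} and
tends to $0$ as $|y|\to\infty$, uniformly in $x$.

\begin{proposition}\label{pro:per}
If $u$ is admissible, then $u$ is bounded and vanishes at infinity. For $R\ge2$,
\[
U_R(x,y):=R^{-m-1}e^{-|y|^2}+\sum_{n\in\bZ^m}u(x+Rn,y)
\]
is a periodic density, $U_R\ge u$, and $\one_{Q_R}(x)U_R\to u$ in
$L^1(\bR^{m+k})$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Since $|y-y_0|^2-|y|^2$ is affine, $ue^{|y-y_0|^2}$ is log-subharmonic, hence
subharmonic. So $u(x_0,y_0)$ is at most a constant times the integral of $u$ on
the unit ball centered at $(x_0,y_0)$. This proves the first claim. As the unit
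balls centered at the points $(x+Rn,y)$ are disjoint, it also shows that the
series converges locally uniformly, and that its sum tends to $0$ uniformly as
$|y|\to\infty$. Sums of log-subharmonic functions are log-subharmonic, so $U_R$
satisfies \eqref{eq:adm}. Finally,
\[
\|\one_{Q_R}U_R-u\|_{L^1}=\pi^{k/2}R^{-1}+2\int_{\{x\notin Q_R\}}u\longrightarrow0.
\qedhere
\]
\end{proof}

\section{A monotonicity theorem and the result in dimension $1$}\label{sec:mono}

We denote by $u^\#(x,\cdot)$ the symmetric decreasing rearrangement of
$u(x,\cdot)$ in $\bR^k$, and by $u^\#(x,r)$ its value at $|y|=r$; see
\cite{B} and \cite[Chapter 3]{LL}. We set
\begin{equation}\label{eq:M}
M_u(r):=\int\!\!\int_{B_r}u^\#(x,y)\,dy\,dx
=\int\Big(\sup_{|E|\le|B_r|}\int_Eu(x,y)\,dy\Big)dx,
\end{equation}
where $x$ ranges in $\bR^m$, or in $\bT$ for a periodic density. Theorems
\ref{thm:plane} and \ref{thm:main} will be deduced from the next statement,
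whose proof requires two preliminary results.

\begin{theorem}\label{thm:mono}
If $u$ is admissible, then $M_u(r)/G_k(r)$ is nondecreasing in $r>0$, and
\begin{equation}\label{eq:Mbound}
M_u(r)\le G_k(r)\int u .
\end{equation}
Equality holds for some $r>0$ if and only if $m=0$ and
$u(y)=Ce^{-|y-y_0|^2}$ for some $C>0$ and $y_0\in\bR^k$.
\end{theorem}

Let $U$ be a periodic density, and let $v=\log U$ and $v^\#=\log U^\#$.
Rearrangement preserves continuity and does not increase uniform distances, so
$v^\#$ is continuous on $\bT\times\bR^k$. Given $r>0$, let
$h=h_r\in C(\bT\times\overline{B_r})$ solve the Dirichlet problem
\begin{equation}\label{eq:dirichlet}
\Delta h=0\ \text{ in }\bT\times B_r,\qquad
h(x,y)=v^\#(x,r)+r^2\ \text{ for }|y|=r.
\end{equation}
By uniqueness, $h$ is radial in $y$. The following lemma is a form of the
comparison principles of \cite[Chapters 9 and 10]{B} and \cite{ATDL}. We give a
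direct proof, which uses the Riesz rearrangement inequality in the manner of
Baernstein.

\begin{lemma}\label{lem:comp}
For every $x\in\bT$ and $0<\rho\le r$,
\begin{equation}\label{eq:comp}
\int_{B_\rho}v^\#(x,y)\,dy\le\int_{B_\rho}\big(h(x,y)-|y|^2\big)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta>0$, and set
\[
\psi:=h-|y|^2+\delta(1+r^2-|y|^2),\qquad
W(x,\rho):=\int_{B_\rho}(v^\#-\psi)(x,y)\,dy.
\]
It suffices to show that $W\le0$ on $\bT\times[0,r]$. Suppose instead that $W$
has a maximum $W_0>0$, attained at $(x_0,\rho_0)$. Since $W(x,0)=0$, and
$v^\#-\psi<0$ near $|y|=r$, we have $0<\rho_0<r$. Choose a bounded set
$E\subset\bR^k$, of measure $|B_{\rho_0}|$, on which $v(x_0,\cdot)$ takes its
largest values. Then
\begin{equation}\label{eq:W0}
W_0=\int_Ev(x_0,y)\,dy-\int_{B_{\rho_0}}\psi(x_0,y)\,dy.
\end{equation}

Let $\eta$ be the uniform probability density on the ball of $\bR^{m+k}$ with
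center $0$ and radius $\epsilon<r-\rho_0$. For every $x'$, the function
$\eta(x_0-x',\cdot)$ is radial and nonincreasing. The Riesz inequality in $\bR^k$
\cite[Theorem 3.7]{LL}, integrated in $x'$, gives
\begin{equation}\label{eq:riesz}
\int_E(\eta*v)(x_0,y)\,dy\le\int_{B_{\rho_0}}(\eta*v^\#)(x_0,y)\,dy.
\end{equation}
(One applies it to $(v+C)_+$, with $C$ so large that $v+C$ and $v^\#+C$ are
positive on the bounded sets involved.)

For fixed $x'$, the function
$K_{x'}:=\one_{B_{\rho_0}}*\eta(x_0-x',\cdot)$ on $\bR^k$ is radial,
nonincreasing, supported in $B_r$, and bounded by
$n(x'):=\int\eta(x_0-x',y)\,dy$. Its super-level sets are centered balls
contained in $B_r$, so the layer cake formula gives
\[
\int K_{x'}(y)\,(v^\#-\psi)(x',y)\,dy\le n(x')\,W_0.
\]
Since $\int n=1$, the right-hand side of \eqref{eq:riesz} is at most
$W_0+\int_{B_{\rho_0}}(\eta*\psi)(x_0,y)\,dy$. By \eqref{eq:W0},
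\begin{equation}\label{eq:contra}
\int_E(\eta*v-v)(x_0,y)\,dy\le\int_{B_{\rho_0}}(\eta*\psi-\psi)(x_0,y)\,dy.
\end{equation}
Let $\sigma=\int|y|^2\eta>0$. As $v+|y|^2$ is subharmonic, the first integrand is
at least $-\sigma$. As $\psi+(1+\delta)|y|^2$ is harmonic, the second equals
$-(1+\delta)\sigma$. This contradicts \eqref{eq:contra}, because
$|E|=|B_{\rho_0}|$.
\end{proof}

We now introduce
\[
g(r):=\int_{B_r}e^{-|y|^2}dy=\pi^{k/2}G_k(r),\qquad
A(r):=e^{r^2}\int_\bT U^\#(x,r)\,dx.
\]
In polar coordinates one sees that $M_U'=Ag'$, whence
\begin{equation}\label{eq:der}
\Big(\frac{M_U}{g}\Big)'=\frac{g'}{g^2}\,(Ag-M_U).
\end{equation}

\begin{proposition}\label{pro:gap}
Let $a(y):=\int_\bT e^{h_r(x,y)}dx$ for $|y|\le r$. Then $a$ is radial and
subharmonic, $a\le A(r)$, and
\begin{equation}\label{eq:gap}
A(r)g(r)-M_U(r)\ge\int_{B_r}\big(A(r)-a(y)\big)e^{-|y|^2}dy\ge0.
\end{equation}
Moreover,
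\begin{equation}\label{eq:Alower}
A(r)\ge\frac{\vol_{m+k}}{\vol_k}\,r^m\max U\qquad\text{if }r\le R/2.
\end{equation}
\end{proposition}

\begin{proof}
By convexity, for every $x$,
\begin{equation}\label{eq:convex}
\int_{B_r}\big(e^{h-|y|^2}-e^{v^\#}\big)\,dy
\ge\int_{B_r}e^{v^\#}\big(h-|y|^2-v^\#\big)\,dy\ge0.
\end{equation}
The last inequality follows from \eqref{eq:comp} and the layer cake formula,
since $e^{v^\#}$ is radial and nonincreasing in $y$. Integrating in $x$ we get
$M_U(r)\le\int_{B_r}ae^{-|y|^2}dy$. By periodicity,
\begin{equation}\label{eq:lapa}
\Delta a(y)=\int_\bT\Delta_{x,y}e^h\,dx=\int_\bT e^h|\nabla h|^2\,dx\ge0 .
\end{equation}
Since $a=A(r)$ on $\partial B_r$, we have $a\le A(r)$, and \eqref{eq:gap} follows.

Dividing \eqref{eq:comp} by $|B_\rho|$ and letting $\rho\to0$, we find
$\max_yU(x,y)\le e^{h(x,0)}$. Now $e^h$ is subharmonic, and the ball of radius $r$
about $(x,0)$ lies in $(x+Q_R)\times B_r$. Hence
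\[
\vol_{m+k}\,r^{m+k}e^{h(x,0)}\le\int_{B_r}a(y)\,dy\le\vol_k\,r^kA(r),
\]
which gives \eqref{eq:Alower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Let $U_R$ be as in Proposition \ref{pro:per}. By \eqref{eq:M},
\[
|M_{U_R}(r)-M_u(r)|\le\|\one_{Q_R}U_R-u\|_{L^1}\to0.
\]
By \eqref{eq:der} and \eqref{eq:gap} the quotient $M_{U_R}/g$ is nondecreasing,
hence so is $M_u/g$. Letting $r\to\infty$ we obtain \eqref{eq:Mbound}.

Suppose that equality holds at $r$. By monotonicity,
\begin{equation}\label{eq:allrho}
M_u(\rho)=G_k(\rho)\int u\qquad\forall\rho\ge r.
\end{equation}
On the other hand, let us integrate $M_{U_R}'=Ag'$ on $(\rho,R/2)$, use
\eqref{eq:Alower} and $U_R\ge u$, and let $R\to\infty$. We obtain
\[
\int u-M_u(\rho)\ge c\,\rho^m\big(1-G_k(\rho)\big)\max u,
\]
with $c=c(m,k)>0$. Thus $\int u\ge c\rho^m\max u$ for every $\rho\ge r$, which
forces $m=0$.

When $m=0$, $U_R^\#\to u^\#$ uniformly, and $u^\#>0$ because $u>0$ a.e. Therefore
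\eqref{eq:comp} and \eqref{eq:convex} hold for $u$ itself, with the constant
function $h=\log u^\#(r)+r^2$. Differentiating \eqref{eq:allrho} we find
$e^h=C:=\pi^{-k/2}\int u$, so the first integral in \eqref{eq:convex} vanishes.
By strict convexity $u^\#=Ce^{-|y|^2}$ in $B_r$, and in particular $u(y_0)=C$ for
some $y_0$.

Let $\nu$ be the probability measure $\pi^{-k/2}e^{-|y-y_0|^2}dy$, and let
$\tilde u=ue^{|y-y_0|^2}$. By subharmonicity and Jensen's inequality,
\[
\log C=\log\tilde u(y_0)\le\int\log\tilde u\,d\nu\le\log\int\tilde u\,d\nu=\log C.
\]
Hence $\tilde u$ is constant, as claimed. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We apply Theorem \ref{thm:mono}, with $m=k=1$, to the function
\eqref{eq:example}. In the variables $(x,y)$ the slices of $\Omega$ have measure
at most $2r$, where $r=s\sqrt{\pi/2}$, and $G_1=\erf$. This gives the strict
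inequality. As for the strip, Plancherel's theorem gives, in every dimension,
\begin{equation}\label{eq:marginals}
\int|\cV f(t,\cdot)|^2\,dt=|\hat f|^2*\varphi^2,\qquad
\int|\cV f(\cdot,\omega)|^2\,d\omega=|f|^2*\varphi^2.
\end{equation}
If $|\hat f|^2$ is an approximate identity, the energy in the strip thus tends to
$\int_{-s/2}^{s/2}\varphi^2=\erf r$.
\end{proof}

\section{Arbitrary subspaces in any dimension}\label{sec:multi}

For a general subspace we have to choose the Laplacian to which Theorem
\ref{thm:mono} is applied. The right choice is given by the following
coordinates, which in general are not orthogonal.

\begin{lemma}\label{lem:coord}
Let $m=\dim(L+JL)-k$, so that $m=0$ if and only if $L$ is complex. There are real
linear coordinates $(x,y,w)\in\bR^m\times\bR^k\times(L+JL)^\perp$ on $\bC^d$ such
that:
\begin{itemize}
\item[(i)] $L=\{x=0,\,w=0\}$, and $dy=D(L)\,d\cH^k$ on $L$;
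\item[(ii)] for fixed $w$, every plurisubharmonic function of $z$ is subharmonic
in $(x,y)$, or identically $-\infty$;
\item[(iii)] $|y|^2+|w|^2=|z|^2+\re Q(z)$, where $Q$ is a holomorphic quadratic
form.
\end{itemize}
If $L$ is complex, then $(y,w)$ are unitary coordinates.
\end{lemma}

\begin{proof}
We first recall the normal form of $L$. The operator $S=P_LJ|_L$ is
skew-symmetric. So $L$ is an orthogonal sum of lines in $\ker S$ and of planes
with an orthonormal basis $e,e'$ such that $Se=e'\cos\theta$ and
$Se'=-e\cos\theta$, where $0\le\theta<\pi/2$. Since these summands are
$S$-invariant, their complex spans are mutually orthogonal. If $\theta=0$ then
$e'=Je$. If $\theta=2\alpha>0$, the vectors
\[
\epsilon_1=\frac{e-Je'}{2\cos\alpha},\qquad\epsilon_2=\frac{e+Je'}{2\sin\alpha}
\]
are orthonormal for the Hermitian product, and
\[
e=\epsilon_1\cos\alpha+\epsilon_2\sin\alpha,\qquad
e'=J(\epsilon_1\cos\alpha-\epsilon_2\sin\alpha).
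\]
Hence, in suitable unitary coordinates, $L\subset L+JL$ is a product of blocks of
the three types below. On each of them we define $x$, $y$ and $Q$.

\smallskip
(a) \emph{The line $\bR\subset\bC$, with angle $\pi/2$.} We set
$z=(y+ix)/\sqrt2$ with $x,y\in\bR$, and $Q=z^2$.

\smallskip
(b) \emph{The whole of $\bC$, with angles $0,0$.} We set $z=y\in\bC$ and $Q=0$.

\smallskip
(c) \emph{The plane $\{(\zeta\cos\alpha,\bar\zeta\sin\alpha):\zeta\in\bC\}
\subset\bC^2$, with angles $\theta,\theta$, where $\theta=2\alpha$.} Let
$\beta\in(0,\pi/2)$ satisfy $\tan^2\beta=\tan\alpha$. With $x,y\in\bC$ we set
\[
z_1=(y\cos\beta-x\sin\beta)\cos\beta,\qquad
z_2=(\bar y\sin\beta+\bar x\cos\beta)\sin\beta,\qquad Q=2z_1z_2.
\]

\smallskip
In case (c) we have $y=z_1+\bar z_2$, so $|y|^2=|z|^2+\re Q$. The given plane is
$\{x=0\}$, and on it
\[
y=(\cos\alpha+\sin\alpha)\zeta=(1+\sin\theta)^{1/2}\zeta.
\]
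Moreover $(x,y)\mapsto(z_1/\cos\beta,z_2/\sin\beta)$ is a Euclidean isometry onto
a system of complex linear coordinates. The analogous facts in cases (a) and (b)
are clear. We let $w$ be the orthogonal projection of $z$ on $(L+JL)^\perp$ and
collect the blocks, and (i)--(iii) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After dilating $\bC^d$ by the factor $\sqrt{p\pi/2}$, by \eqref{eq:bargmann} we
may replace $|\cV f|^p$ with an integrable function
\[
u(z)=|F(z)|^pe^{-|z|^2},\qquad F\text{ entire}.
\]
We use the coordinates of Lemma \ref{lem:coord}. By (i), for a.e.\ $(x,w)$ the
set $\{y:(x,y,w)\in\Omega\}$ has measure at most
$(p\pi/2)^{k/2}D(L)s=|B_r|$. By (iii),
\[
\log u+|y|^2=p\log|F|+\re Q-|w|^2.
\]
By (ii) it follows that $u(\cdot,\cdot,w)$ is admissible for a.e.\ $w$. We apply
Theorem \ref{thm:mono} and integrate in $w$. This gives \eqref{eq:main}, with
strict inequality if $m\ge1$.

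\emph{Sharpness.} Let $\Omega=\{|y|<r\}$ and $F=e^{-\tau Q/p}$, with $0<\tau<1$.
In the original scale this is $\cB f=e^{-\tau\pi Q/2}$, which lies in the Fock
space. By (iii),
\[
u=\exp\big(-\tau|y|^2-\tau|w|^2-(1-\tau)|z|^2\big).
\]
This function is integrable. Its integral in $(x,w)$ is proportional to
$e^{-\tau|y|^2-(1-\tau)q(y)}$, where $q(y)=\min_x|z(x,y,0)|^2$ is a quadratic
form independent of $\tau$. Hence $\int_\Omega u/\int u\to G_k(r)$ as
$\tau\to1$.

\emph{Equality.} Let $L$ be complex, and suppose that equality holds. By Theorem
\ref{thm:mono}, for a.e.\ $w$ we have $u(y,w)=C(w)e^{-|y-b(w)|^2}$, and the
corresponding slice of $\Omega$ is $b(w)+B_r$ up to a null set. An entire
function is determined by its modulus up to a constant factor, so
\[
F(y,w)=H(w)\exp\big(\tfrac2p\,y\cdot c(w)\big),\qquad
c=\bar b,\quad H=F(0,\cdot)\not\equiv0.
\]
Thus $c$ agrees a.e.\ with the meromorphic map $\frac p2\nabla_yF(0,\cdot)/H$,
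and with this choice of $c$ the identity holds wherever $H\neq0$.
Differentiating in $y$, we see that $Hc_j^N$ is entire for all $j$ and $N$. The
rings of germs of holomorphic functions are factorial, so $c$ is entire.

Since $u$ is bounded (Proposition \ref{pro:per} with $m=0$, $k=2d$), evaluating it
at $y=b(w)$ gives
\[
|c(w)|^2\le|w|^2-p\log|H(w)|+\mathrm{const}.
\]
The means of $\log|H|$ on the spheres $|w|=\varrho$ are nondecreasing in
$\varrho$. Therefore the means of $|c|^2$ are $O(\varrho^2)$, and $c$ is affine.
In the original scale this is \eqref{eq:extremals}. Conversely,
\eqref{eq:extremals} gives equality on almost every slice.
\end{proof}

\begin{remark}
By the Cauchy--Schwarz inequality and the layer cake formula, every bounded
measurable symbol $\sigma$ satisfies
$\|\cV^*\sigma\cV\|\le\int_0^\infty\Phi_{\{|\sigma|>\lambda\}}\,d\lambda$.
Theorem \ref{thm:main} thus bounds the norm of a localization operator in terms
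of the numbers $|\{|\sigma|>\lambda\}|_L$. The maximizing family above does not
depend on $r$, so the resulting bound is exact whenever $\sigma$ is a nonnegative
nonincreasing function of $|y|$. The case $L=\bR^{2d}$ is treated in \cite{NT2}.
\end{remark}

\section{Some further results}\label{sec:further}

\subsection{Steiner symmetrization}
We keep the scale of the previous proof, with $p=2$. Let $\cF$ be the space of
entire functions in $L^2(\pi^{-d}e^{-|z|^2}dz)$. Its reproducing kernel at
$\zeta$ is $e^{z\cdot\bar\zeta}$, and the orthogonal projection $\Pi_\zeta$ onto
this function is norm continuous in $\zeta$. For a finite measure $\mu$ let
$T_\mu=\int\Pi_\zeta\,d\mu(\zeta)$, that is,
\begin{equation}\label{eq:Tmu}
T_\mu F(z)=\int e^{z\cdot\bar\zeta-|\zeta|^2}F(\zeta)\,d\mu(\zeta).
\end{equation}
If $\mu$ is the Lebesgue measure on a bounded set $\Omega$, then
$\Phi_\Omega=\pi^{-d}\|T_\mu\|$.

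\begin{proof}[Proof of Theorem \ref{thm:steiner}]
Let $L$ be complex, and let $r(w)\in[0,\infty]$ be the radius of the slice of
$\Omega^L$ at $w$. Theorem \ref{thm:mono} with $m=0$ gives, for $F\in\cF$,
\[
\int_\Omega|F|^2e^{-|z|^2}dz\le
\int_Le^{-|y|^2}\Big(\int_{L^\perp}G_k(r(w))\,|F(y,w)|^2e^{-|w|^2}dw\Big)dy.
\]
For fixed $y$, we test $\Phi_{\Omega^L}$ on the function $(y',w)\mapsto F(y,w)$.
This shows that the inner integral is at most
$\Phi_{\Omega^L}\int|F(y,w)|^2e^{-|w|^2}dw$. Hence
$\Phi_\Omega\le\Phi_{\Omega^L}$.

Now suppose that $L$ is not complex. We use the unitary coordinates in the proof
of Lemma \ref{lem:coord}, in which $L$ is invariant under $z\mapsto-\bar z$.
There is a unit vector $e\in i\bR^d\cap L^\perp\cap(L+JL)$: take $e=i$ in a block
of type (a), or $e=(i\sin\alpha,i\cos\alpha)$ in a block of type (c).

Let $\mu_\delta$ be the uniform probability measure on
$\{\zeta\in L:|\zeta|<\delta\}$. As $\delta\to0$, $T_{\mu_\delta}\to\Pi_0$ in
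norm. So for small $\delta$ the top eigenvalue $\lambda_\delta$ is simple,
$\lambda_\delta\to1$, and the eigenfunction normalized by $F_\delta(0)=1$ tends
to $1$ in $\cF$. The antiunitary map $F(z)\mapsto\overline{F(-\bar z)}$ commutes
with $T_{\mu_\delta}$, hence it fixes $F_\delta$. In particular $F_\delta$ is
real on $\bR e$. By \eqref{eq:Tmu}, for $\tau\in\bR$,
\[
F_\delta(\tau e/\delta)
=\frac1{\lambda_\delta}\int e^{\tau e\cdot\bar\zeta-\delta^2|\zeta|^2}
F_\delta(\delta\zeta)\,d\mu_1(\zeta)
\longrightarrow\int e^{\tau e\cdot\bar\zeta}\,d\mu_1(\zeta).
\]
On $L$ the real linear form $\zeta\mapsto e\cdot\bar\zeta$ is purely imaginary,
because $e\in L^\perp$, and nonzero, because $e\in L+JL$. The limit is therefore
the Fourier transform of a ball along a line, which takes negative values.
Consequently we can fix $\delta$ and $w_0\in\bR e\setminus\{0\}$ such that
$F_\delta(w_0)=0$.

There is $y_0\in L$ with $F_\delta(w_0+y_0)\neq0$. Otherwise $F_\delta$ would
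vanish on $w_0+L+JL$, which contains $0$. Let $\kappa>0$ be smaller than the gap
between the first two eigenvalues of $T_{\mu_\delta}$. Since
$\Pi_{w_0}F_\delta=0$ and $\Pi_{w_0+y_0}F_\delta\ne0$,
\begin{equation}\label{eq:pert}
\|T_{\mu_\delta}+\kappa\Pi_{w_0}\|=\lambda_\delta
<\|T_{\mu_\delta}+\kappa\Pi_{w_0+y_0}\|.
\end{equation}

Finally, let $C_\epsilon=\{|P_Lz|<\delta,\ |z-P_Lz|<\epsilon\}$, and let
$\Omega_\epsilon(\zeta)$ be the union of $C_\epsilon$ and the open ball of
$\bC^d$ with center $\zeta$ and measure $\kappa|C_\epsilon|$. For small
$\epsilon$, the symmetral of $\Omega_\epsilon(w_0+y_0)$ is
$\Omega_\epsilon(w_0)$. For both centers $\zeta$ we have
\[
\pi^d|C_\epsilon|^{-1}\Phi_{\Omega_\epsilon(\zeta)}\to
\|T_{\mu_\delta}+\kappa\Pi_\zeta\|\qquad\text{as }\epsilon\to0,
\]
and the claim follows from \eqref{eq:pert}.
\end{proof}

\subsection{Long sets of finite measure}
Here we estimate the term \eqref{eq:lapa}, of which we have so far used only the
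sign. The classical Faber--Krahn inequality states that
$\|\nabla\psi\|_2^2\ge\Lambda_d|\{\psi\ne0\}|^{-2/d}\|\psi\|_2^2$ for
$\psi\in H^1(\bR^d)$. We need the following consequence of it.

\begin{lemma}\label{lem:FK}
Consider a sequence of numbers $N\to\infty$, of $d$-dimensional tori $\bT$ of
side $R\ge N^{2/d}$, of sets $X\subset\bT$ with $|X|\le\kappa N$, where
$\kappa>0$ is fixed, and of functions $0\le q\in H^1(\bT)$ with
$\|q\|_{L^2(\bT\setminus X)}=o(\|q\|_2)$. Then
\[
\|\nabla q\|_2^2\ge(1-o(1))\,\Lambda_d\,(\kappa N)^{-2/d}\|q\|_2^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\|q\|_2=1$ and $\|q\|_{L^2(\bT\setminus X)}\le\epsilon$,
where $0<\epsilon\to0$. Let $\psi=(q-\sqrt{\epsilon/N})_+$. Then
$|\{\psi>0\}|\le(\kappa+\epsilon)N$ by Chebyshev's inequality, and
$\|q-\psi\|_2^2\le\kappa\epsilon+\epsilon^2$.

Let $\chi$ be the normalized first Dirichlet eigenfunction of $Q_R$, extended by
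zero. We apply the Faber--Krahn inequality in $\bR^d$ to $\chi(\cdot-\xi)\psi$
and integrate in $\xi\in Q_R$. The mixed term vanishes, since
$\int\chi\nabla\chi=0$, and we obtain
\[
\|\nabla\psi\|_2^2+d\pi^2R^{-2}\|\psi\|_2^2
\ge\Lambda_d\big((\kappa+\epsilon)N\big)^{-2/d}\|\psi\|_2^2.
\]
The claim follows, because $|\nabla\psi|\le|\nabla q|$ and
$R^{-2}=o(N^{-2/d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
We write $G=G_d$.

\emph{Lower bound for the product of balls.} Let $\psi$ be smooth, with
$\|\psi\|_2=1$ and compact support in the centered open ball of measure $1$. Let
$f(t)=T^{-1/2}\psi(T^{-1/d}t)$. By \eqref{eq:marginals}, the energy of $\cV f$ at
times outside the centered ball of measure $T$ decays faster than any power of
$T$. If $B$ is the centered ball of measure $s$, the energy in $\bR^d\times B$ is
$\int|\hat f|^2K$, where $K=\one_B*\varphi^2$. This function is smooth, bounded
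and radial, with $K(0)=G(r)$ and $\Delta K(0)=-4\pi rG'(r)$. Hence
$K(\xi)=G(r)-\frac{2\pi}{d}rG'(r)|\xi|^2+O(|\xi|^4)$, and
\[
\int|\hat f|^2K=G(r)-\frac{rG'(r)}{2\pi d}\,\frac{\|\nabla\psi\|_2^2}{T^{2/d}}
+O(T^{-4/d}).
\]
Here $\|\nabla\psi\|_2^2$ can be taken arbitrarily close to $\Lambda_d$.

\emph{Upper bound.} We use the variables of \eqref{eq:example}, normalize
$\int u=1$, and set $N=(2\pi)^{d/2}T$. The slices $\Omega_x$ then satisfy
$|\Omega_x|\le|B_r|$, and $|\Omega|\le|B_r|N$. Let
$\delta:=G(r)-\int_\Omega u\ge0$. We have to show that, along any sequence of such
pairs $(u,\Omega)$ with $N\to\infty$,
\begin{equation}\label{eq:goal}
\liminf N^{2/d}\delta\ge\frac{rG'(r)}{d}\,\Lambda_d.
\end{equation}
We may assume that $\delta\to0$. By Proposition \ref{pro:per} we may also replace
$u$ with a periodic density $U$ of integral $1$ and period $R\ge N^{2/d}$, and
$\Omega$ with $\Omega\cap(Q_R\times\bR^d)$. Indeed, if $R$ is large enough, this
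changes $\delta$ by $o(N^{-2/d})$.

Fix $\kappa>1$ and let $X=\{x\in\bT:|\Omega_x|>|B_r|/\kappa\}$, so that
$|X|\le\kappa N$. Since $U^\#(x,\cdot)\ge U^\#(x,r)$ in $B_r$,
\[
\int_\Omega U+(1-\kappa^{-1})|B_r|\int_{\bT\setminus X}U^\#(x,r)\,dx
\le M_U(r)\le G(r).
\]
It follows that
\begin{equation}\label{eq:outside}
M_U(r)\to G(r),\qquad\int_{\bT\setminus X}U^\#(x,r)\,dx\to0.
\end{equation}

Let $c=\pi^{-d/2}\kappa^{-2/d}\Lambda_d$ and
$g_2(\rho)=\int_{B_\rho}|y|^2e^{-|y|^2}dy$. We claim that, for every fixed
$\rho>r$,
\begin{equation}\label{eq:claim}
\liminf N^{2/d}(Ag-M_U)(\rho)\ge\frac{2c}{d}\big(\rho^2g(\rho)-g_2(\rho)\big).
\end{equation}
To prove it we pass to a subsequence realizing the lower limit, which we may
suppose finite. Let $h=h_\rho$, let $a$ be the corresponding function of
Proposition \ref{pro:gap}, and set
\[
q=e^{h/2},\qquad q_0(x)=\big(e^{\rho^2}U^\#(x,\rho)\big)^{1/2}.
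\]
Thus $q_0$ is the boundary value of $q$, $\|q_0\|_2^2=A(\rho)$ and
$\|q(\cdot,y)\|_2^2=a(y)$. Being radial and subharmonic, $a$ is nondecreasing in
$|y|$. So \eqref{eq:gap} gives $A(\rho)-a(y)\to0$ for $0<|y|<\rho$. Moreover
\[
A(\rho)\ge\frac{M_U(\rho)}{g(\rho)}\ge\frac{M_U(r)}{g(r)}\to\pi^{-d/2},
\]
whence $\liminf a(y)\ge\pi^{-d/2}$.

Let $P$ be the harmonic function in $\bT\times B_\rho$ with boundary value $q_0$.
Since $q$ is subharmonic, $0\le q\le P$. The map $q_0\mapsto P(\cdot,y)$ is a
Fourier multiplier whose symbol takes values in $[0,1]$: at the character
$e^{i\xi\cdot x}$, the symbol solves $\Delta_y\sigma=|\xi|^2\sigma$ with boundary
value $1$. As $(1-\sigma)^2\le1-\sigma^2$,
\[
\|P(\cdot,y)-q_0\|_2^2\le\|q_0\|_2^2-\|P(\cdot,y)\|_2^2\le A(\rho)-a(y)\to0.
\]
By \eqref{eq:outside} and $U^\#(x,\rho)\le U^\#(x,r)$, we have
$\|q_0\|_{L^2(\bT\setminus X)}\to0$. The same then holds for $P(\cdot,y)$, and
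hence for $q(\cdot,y)$. Lemma \ref{lem:FK} and \eqref{eq:lapa} now give
\[
\liminf N^{2/d}\Delta a(y)\ge\liminf4N^{2/d}\|\nabla_xq(\cdot,y)\|_2^2\ge4c,
\qquad0<|y|<\rho.
\]
The nonnegative superharmonic function $A(\rho)-a$ dominates the Green potential
of $\Delta a$ in $B_\rho$. By Fatou's lemma,
\[
\liminf N^{2/d}\big(A(\rho)-a(y)\big)\ge4c\,\frac{\rho^2-|y|^2}{2d}.
\]
Inserting this in \eqref{eq:gap}, and using Fatou's lemma again, we obtain
\eqref{eq:claim}.

Finally, by \eqref{eq:der},
\[
\delta\ge G(r)-M_U(r)=g(r)\int_r^\infty\frac{g'}{g^2}\,(Ag-M_U)\,d\rho.
\]
We have $(g_2/g)'=g'(\rho^2g-g_2)/g^2$, and the divergence theorem for
$ye^{-|y|^2}$ gives $2g_2=d\,g-\rho g'$. Hence, by \eqref{eq:claim} and Fatou's
lemma,
\[
\liminf N^{2/d}\delta\ge\frac{2c}{d}\,g(r)\Big(\frac d2-\frac{g_2(r)}{g(r)}\Big)
=\frac cd\,rg'(r)=\kappa^{-2/d}\,\frac{rG'(r)}{d}\,\Lambda_d.
\]
Letting $\kappa\to1$ we obtain \eqref{eq:goal}. Since $N^{2/d}=2\pi T^{2/d}$, this
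matches the lower bound.
\end{proof}

\end{document}
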